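# The matching polytope lower bound has a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothvoß proved that every linear program projecting onto the perfect matching polytope of the complete $n$-node graph has $2^{\Omega(n)}$ inequalities. We give a short, self-contained proof of this theorem, with the explicit bound $\exp((n-8)/800)$. Apart from LP duality, it consists of one inequality between nonnegative numbers, one Chernoff estimate and an averaging step. It uses no entropy and no division into good and bad cases. A small modification recovers the inapproximability theorem of Braun and Pokutta.

## 1 Introduction

A polytope with exponentially many facets may be the projection of a polyhedron with few facets, and then a small linear program optimizes over it. The *extension complexity* $\mathrm{xc}(P)$ is the least number of inequalities needed to describe a polyhedron that projects linearly onto $P$. Equations are not counted.

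Yannakakis [Yan91] related this number to nonnegative matrix factorizations and ruled out small *symmetric* linear programs for matching and for the TSP. Fiorini, Massar, Pokutta, Tiwary and de Wolf [FMP+15] removed the symmetry assumption for the TSP, by way of an exponential lower bound for the correlation polytope. Kaibel and Weltge [KW15] then reduced the latter bound to a short counting argument.

The *perfect matching polytope* of the complete graph $G=(V,E)$ on $n$ nodes is

$$P_{PM}(n)=\mathrm{conv}\{\chi_M\in\mathbb R^E \mid M\text{ is a perfect matching}\}.$$

Although one can optimize over it in polynomial time [Edm65], Rothvoß [Rot17] proved that its extension complexity is $2^{\Omega(n)}$. Kaibel and Weltge left open whether this theorem has a proof as simple as theirs.

Rothvoß adapts Razborov's corruption argument [Raz92]. He compares pairs of a cut and a matching that share $3$ edges with pairs that share $501$ edges. To do so he sorts random partitions of the graph into good, small and bad ones, and controls the bad ones by entropy. Braun and Pokutta [BP15] shortened the argument using common information and Pinsker's inequality, and extended it to approximations. Sinha [Sin18] obtained tight bounds for all approximation factors with an information-theoretic proof that compares $3$ shared edges with only $5$. See also the textbook account of Rao and Yehudayoff [RY20]. The common plan is to show that most terms of a factorization are locally almost uniform, to apply a combinatorial argument to those terms, and to bound the contribution of the others.

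### 1.1 Our contribution

We give a proof that treats all terms alike.

**Theorem 1.** *For every even $n\ge 10$, one has $\mathrm{xc}(P_{PM}(n))\ge \exp\left(\frac{n-8}{800}\right)$.*

Several ingredients come from earlier work. The idea of averaging over partitions and bounding an intersecting family is Rothvoß's. Viewing the terms of a factorization as a probability distribution, and adding up the contributions of the blocks, follows Braun and Pokutta. The configuration on five nodes is Sinha's, whose proof is the closest to ours. Assigning each block to one side, so that the two sides become independent, is the standard device from set disjointness [Raz92, BJKS04].

The simplification comes from two changes.

- We index both rows and columns of the slack matrix by matchings. The two sides then play the same role, and the entries we need are given by one formula (Lemma 4).
- We replace the analysis of almost uniform terms by an inequality that holds for *every* term (Section 3.3), so it can simply be summed. Its error terms add up to total variation distances, which a Chernoff estimate bounds directly.

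The proof also covers approximations. Let $P_M(n)$ be the convex hull of all matchings in $G$. In Section 4, which is not needed for Theorem 1, we obtain the theorem of [BP15] with explicit constants.

**Theorem 2.** *Let $n\ge5$ and $0\le\alpha<1$. Every polytope $K$ with $P_M(n)\subseteq K\subseteq(1+\frac\alpha n)P_M(n)$ satisfies $\mathrm{xc}(K)+1\ge\exp\left(\frac{(1-\alpha)^2(n-4)}{900}\right)$.*

## 2 Our approach

We start with the easy half of Yannakakis' factorization theorem and include its proof.

**Lemma 3** ([Yan91]). *Let $P$ be a polytope and $r=\mathrm{xc}(P)$. One can assign a vector $u(c)\in\mathbb R^r_{\ge0}$ to each objective $c$, and a vector $v(x)\in\mathbb R^r_{\ge0}$ to each $x\in P$, so that*

$$\langle u(c),v(x)\rangle=\max_{z\in P}c^Tz-c^Tx .$$

*Proof.* Write $P=\pi(Q)$, where $\pi$ is linear and $Q$ is defined within its affine hull by $r$ inequalities $Dy\le d$. By LP duality there is a vector $u(c)\ge 0$ such that $\max_{z\in P}c^Tz-c^T\pi(y)=\langle u(c),d-Dy\rangle$ for all $y\in Q$. For each $x\in P$, choose $y\in Q$ with $\pi(y)=x$ and put $v(x):=d-Dy$. ∎

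Now let $r:=\mathrm{xc}(P_{PM}(n))$ and $m:=\lfloor (n-6)/4\rfloor$, so that $m\ge1$ and $m\ge(n-8)/4$. Fix a set $W\subseteq V$ of $2m+3\le n/2$ nodes. We write $E(U)$ for the edges inside a node set $U$, and $\mathcal M$ for the set of all matchings in $E(W)$, of any size. The next lemma is all that we use about the polytope.

**Lemma 4.** *There are maps $u,v:\mathcal M\to\mathbb R^r_{\ge0}$ with*

$$\langle u(L),v(M)\rangle=m+1-|L\cup M|\qquad\text{whenever } L\cup M\in\mathcal M. \tag{1}$$

*Proof.* Let $U_L$ be the set of nodes of $W$ that $L$ leaves exposed. It has $2(m+1-|L|)+1$ elements, so the maximum of $x(E(U_L))$ over $P_{PM}(n)$ is $m+1-|L|$. Let $u(L)$ be the vector that Lemma 3 assigns to this objective.

Extend $M$ to a perfect matching $\bar M$ of $G$ without adding an edge inside $W$. This is possible because $|W|\le n/2$. Let $v(M)$ be the vector assigned to $\chi_{\bar M}$.

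If $L\cup M$ is a matching, then $\bar M\cap E(U_L)=M\setminus L$. Hence $\langle u(L),v(M)\rangle=m+1-|L|-|M\setminus L|$, which is (1). ∎

A *partition of size $k$* is a pair $T=(A,B)$ of disjoint edge sets such that $A\cup B\in\mathcal M$ has $k$ edges. For a partition of size $m$ and a subset $X\subseteq A\cup B$, define

$$p(X):=u(A\cup X)\circ v(B\cup X),$$

where $\circ$ is the entrywise product. Thus $A$ always belongs to the row, $B$ always belongs to the column, and $X$ consists of the edges that belong to both. By (1), the entries of $p(X)$ sum to $1$, so $p(X)$ is a probability distribution on the $r$ terms of the factorization.

We measure how much this distribution depends on a single edge. Write $z^+:=\max\{z,0\}$. The total variation distance of two probability vectors is

$$\mathrm{dist}(p,q):=\sum_{t=1}^r(p_t-q_t)^+=\tfrac12\|p-q\|_1 .$$

With $X$ a uniformly random subset of $A\cup B$, the *influence* of an edge $e\in A\cup B$ is

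$$\mathrm{Inf}(T,e):=\mathrm{dist}\Big(\mathbb E[p(X)\mid e\in X],\ \mathbb E[p(X)\mid e\notin X]\Big).$$

Section 3 proves two bounds on it. The first says that large influence requires many terms.

**Lemma 5.** *If the edges of a partition of size $m$ have average influence $\beta$, then $r\ge\exp(\beta^2m/2)$.*

The second says that large influence cannot be avoided. We abbreviate $A\cup\{e\}$ by $A+e$.

**Lemma 6.** *Let $(A,B)$ be a partition of size $m-1$, and let $C$ be the set of the five nodes of $W$ that $A\cup B$ leaves exposed. Then*

$$\sum_{e\in E(C)}\Big(\mathrm{Inf}\big((A+e,B),e\big)+\mathrm{Inf}\big((A,B+e),e\big)\Big)\ge2 .$$

*Proof of Theorem 1.* Consider all pairs $(T,e)$ where $T$ is a partition of size $m$ and $e$ is one of its edges. Group them by the partition that remains when $e$ is deleted from $T$. Each group consists of the twenty pairs in Lemma 6, so the average influence over all pairs is at least $\frac1{10}$. Hence the $m$ edges of some $T$ have average influence at least $\frac1{10}$. Lemma 5 gives $r\ge\exp(m/200)\ge\exp((n-8)/800)$. ∎

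## 3 The two bounds on the influence

### 3.1 The cost of large influence

*Proof of Lemma 5.* Let $\sigma_e:=1$ if $e\in X$ and $\sigma_e:=-1$ otherwise. These are $m$ independent uniform signs. The vector $\mathbb E[\sigma_e\,p(X)]$ is half the difference of the two conditional expectations that define the influence, so

$$\mathrm{Inf}(T,e)=\sum_{t=1}^r\big|\mathbb E[\sigma_e\,p_t(X)]\big| .$$

Let $s_{te}\in\{\pm1\}$ be the sign of $\mathbb E[\sigma_e\,p_t(X)]$, chosen arbitrarily if this number is $0$, and put $Z_t:=\sum_e s_{te}\sigma_e$. Since $p(X)$ is a probability vector,

$$\beta m=\mathbb E\Big[\sum_t p_t(X)\,Z_t\Big]\le\mathbb E\big[\max_t Z_t\big].$$

We finish with the usual estimate for an expected maximum [BLM13, Section 2.5]. Each $Z_t$ is a sum of $m$ independent uniform signs, so Jensen's inequality gives

$$\exp(\beta^2m)\le\mathbb E\big[\max_t\exp(\beta Z_t)\big]\le\sum_t\mathbb E[\exp(\beta Z_t)]=r(\cosh\beta)^m\le r\exp(\beta^2m/2).\qquad ∎$$

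### 3.2 The reduction to five nodes

We turn to Lemma 6. Fix $A$, $B$ and $C$ as in its statement, and let $X$ be a uniformly random subset of $A\cup B$. For $Y\subseteq E(C)$ with $|Y|\le1$, define the nonnegative vectors

$$a_Y:=\mathbb E[u(A\cup X\cup Y)],\qquad b_Y:=\mathbb E[v(B\cup X\cup Y)].$$

We write $a_0,b_0$ when $Y=\emptyset$ and $a_e,b_e$ when $Y=\{e\}$.

The set $A\cup X$ depends only on $X\cap B$, and $B\cup X$ depends only on $X\cap A$. These two sets are therefore independent, and

$$a_Y\circ b_{Y'}=\mathbb E\big[u(A\cup X\cup Y)\circ v(B\cup X\cup Y')\big].$$

This identity has two consequences. First, by (1), we have $\langle a_Y,b_{Y'}\rangle=2-|Y\cup Y'|$ whenever $Y\cup Y'$ is a matching. In particular,

$$\langle a_0,b_0\rangle=2,\qquad\langle a_e,b_e\rangle=1,\qquad\langle a_e,b_f\rangle=0\ \text{ if $e$ and $f$ are disjoint}. \tag{2}$$

Second, the conditional expectations that define the influences are products of these vectors:

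$$\begin{aligned}\mathrm{Inf}\big((A+e,B),e\big)&=\mathrm{dist}(a_e\circ b_e,\ a_e\circ b_0),\\ \mathrm{Inf}\big((A,B+e),e\big)&=\mathrm{dist}(a_e\circ b_e,\ a_0\circ b_e).\end{aligned} \tag{3}$$

### 3.3 The contribution of a single term

Fix a coordinate $t$, and let $x_0,x_e,y_0,y_e$ be the $t$-th entries of $a_0,a_e,b_0,b_e$. Put $\bar x_e:=\min\{x_e,x_0\}$ and $\bar y_e:=\min\{y_e,y_0\}$. Then

$$x_ey_e\le\bar x_e\bar y_e+(x_ey_e-x_ey_0)^++(x_ey_e-x_0y_e)^+. \tag{4}$$

Indeed, the last two summands are $x_e(y_e-\bar y_e)$ and $(x_e-\bar x_e)y_e$, so the right side exceeds the left by $(x_e-\bar x_e)(y_e-\bar y_e)\ge0$.

By (2) and nonnegativity, $x_ey_f=0$ whenever $e$ and $f$ are disjoint. So the edges $e$ with $x_ey_e>0$ intersect pairwise. They form a star or a triangle on five nodes, and hence there are at most four of them. As $\bar x_e\bar y_e\le x_0y_0$, we get

$$\sum_{e\in E(C)}\bar x_e\bar y_e\le4x_0y_0. \tag{5}$$

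Now sum (4) over the ten edges of $E(C)$, apply (5), and sum over all $t$. By (3), the positive parts add up to the sum $\Sigma$ of the twenty influences. With (2) we obtain

$$10=\sum_{e\in E(C)}\langle a_e,b_e\rangle\le4\langle a_0,b_0\rangle+\Sigma=8+\Sigma .$$

Thus $\Sigma\ge2$. This proves Lemma 6 and completes the proof of Theorem 1. ∎

## 4 The extension to approximations

An approximate formulation makes the zeros in (2) positive, so we need a version of (5) that does not rely on them.

**Lemma 7.** *If $0\le\bar x_e\le x_0$ and $0\le\bar y_e\le y_0$ for all $e\in E(C)$, then*

$$\sum_e\bar x_e\bar y_e\le4x_0y_0+\frac13\sum_{(e,f)}\bar x_e\bar y_f,$$

*where the last sum runs over the $30$ ordered pairs of disjoint edges in $E(C)$.*

*Proof.* Both sides are affine in each $\bar x_e$ and in each $\bar y_e$. So we may assume $\bar x_e\in\{0,x_0\}$ and $\bar y_e\in\{0,y_0\}$. Let $I$ be the set of edges with $\bar x_e\bar y_e>0$, and let $q$ be the number of unordered pairs of disjoint edges in $I$. It suffices to show $|I|\le4+\frac23q$.

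Let $\Gamma$ be a $5$-cycle on $C$, and let $q_\Gamma$ count the disjoint pairs in $I\cap\Gamma$. Any three edges of $\Gamma$ contain a disjoint pair. Deleting one edge from each such pair in $I\cap\Gamma$ therefore leaves at most two edges, so $|I\cap\Gamma|\le2+q_\Gamma$. There are twelve $5$-cycles. Each edge lies in six of them and each disjoint pair in four. Summing over $\Gamma$ gives $6|I|\le24+4q$. ∎

*Proof of Theorem 2.* Put $m:=\lfloor(n-3)/2\rfloor$ and $\rho:=\alpha/2$, and fix a set $W$ of $2m+3$ nodes. Define $\mathcal M$ and $U_L$ as before. The maximum of $x(E(U_L))$ over $K$ is at most

$$\Big(1+\frac\alpha n\Big)(m+1-|L|)\le m+1-|L|+\rho .$$

Apply Lemma 3 to $K$, with these objectives and the points $\chi_M\in K$. Append to $u(L)$ the gap between $m+1-|L|+\rho$ and the maximum, and append a $1$ to $v(M)$. After dividing $u$ by $1+\rho$, we have nonnegative vectors of length $r:=\mathrm{xc}(K)+1$ with

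$$\langle u(L),v(M)\rangle=\frac{m+1-|L\cup M|+\rho}{1+\rho}\qquad\text{whenever }L\cup M\in\mathcal M .$$

Each $p(X)$ is again a probability vector, so Lemma 5, (3) and (4) remain valid. The three inner products in (2) become $\frac{2+\rho}{1+\rho}$, $1$ and $\frac\rho{1+\rho}$. We use Lemma 7 in place of (5), together with $\bar x_e\bar y_f\le x_ey_f$. The summation in Section 3.3 then gives

$$\Sigma\ge10-\frac{4(2+\rho)+10\rho}{1+\rho}=\frac{2-4\rho}{1+\rho}\ge\frac43(1-\alpha).$$

As in the proof of Theorem 1, some partition has average influence at least $(1-\alpha)/15$. Hence $r\ge\exp((1-\alpha)^2m/450)$, and the claim follows from $m\ge(n-4)/2$. ∎

### 4.1 Recent developments

A recent preprint [Ope26] establishes an exponential lower bound even for semidefinite lifts of the perfect matching polytope. Our argument uses the nonnegativity of individual coordinates and does not address that setting. We have not optimized our constants, and they are far from Szusterman's upper bound of $\tilde O(n^3\,1.5^n)$ for the matching polytope [Szu26].
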